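\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\title[Sharp systolic inequalities for surfaces with boundary]{Sharp systolic inequalities for non-negatively curved surfaces with convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact surface with non-negative curvature and strictly convex boundary is shown to contain a simple free boundary geodesic whose length $\ell$ satisfies $\ell^2\min\{\theta,4\}\leq 8A$ and $\ell\,\theta\leq 2P$. Here $A$ is the area, and $P$ and $\theta$ are the length and the total geodesic curvature of the boundary. The first inequality is optimal for every $\theta\leq 4$, and the second for every $\theta$. No pinching, symmetry or closeness to a model is assumed.

The first min-max width $\omega$ of such a surface is shown to satisfy $\omega^2\leq \frac{10}{3}A$, and this constant cannot be lowered below $\pi$. If the total Gaussian curvature is at most $\pi$, then the optimal constant is $8/\pi$.
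\end{abstract}

\maketitle

\section{Introduction}

A systolic inequality bounds the length of a shortest geodesic of a surface in terms of the area. The classical optimal inequalities, due to Loewner and Pu \cite{Pu}, concern curves which minimize length in a homotopy class. On a simply connected surface geodesics have to be produced by min-max methods, and optimal constants are much less understood. Croke \cite{Cro88} proved that every Riemannian two-sphere of area $A$ has a closed geodesic whose length satisfies $\ell^2\leq CA$, and Rotman \cite{Rot} obtained $C=32$. The value $C=2\sqrt{3}$ conjectured by Calabi and Croke is locally optimal, see Balacheff \cite{Bal} and Sabourau \cite{Sab}. Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{ABHS} proved a sharp inequality under a pinching condition. The problem is open even for convex surfaces, see \cite{DibHoi}.

This work deals with the corresponding problem for surfaces with boundary. A \textit{free boundary geodesic} is a geodesic segment which meets the boundary orthogonally at both ends. Zhou \cite{Zho} constructed such curves by min-max methods, and Ko \cite{Ko} found two simple ones in every disk with strictly convex boundary. Length estimates without curvature assumptions were obtained by Beach \cite{Bea}, see also \cite{BCGRS}. The bounds of \cite{Bea} are expressions such as $2d+2P+686\sqrt{A}$, where $d$ is the diameter and $P$ is the length of the boundary.

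A related invariant is the first Almgren--Pitts width $\omega(M)$. It is the infimum of the maximal length in a sweepout of $M$ by relative $1$-cycles modulo $2$ with no concentration of mass, see \cite{Don}, \cite{DonMon} and \cite{Mar}. Donato and Montezuma \cite{DonMon} extended ideas of Calabi and Cao \cite{CalCao} to surfaces with non-negative curvature and strictly convex boundary. They proved that $\omega(M)$ is the length of a free boundary geodesic or of a geodesic loop based at the boundary. They also observed that $\omega(M)<P$, and that the equilateral triangle has the largest width among triangles of a given area.

For convex plane domains, the optimal estimates are Cauchy's $\omega\leq P/\pi$ and P\'al's $\omega^2\leq\sqrt{3}A$, see \cite{BonFen} and \cite{Pal}. Versions of P\'al's theorem are known in constant curvature, see \cite{FreSag} and references therein. The main result of this paper gives optimal estimates in variable curvature. Let
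$$
\theta=\int_{\partial M}k_g=2\pi-\int_M K .
$$

\subsection{Theorem}\label{thm-main}
{\em Let $(M^2,g)$ be a compact connected Riemannian surface with $K\geq 0$ and non-empty, strictly convex boundary. Then $M$ contains a simple free boundary geodesic whose length $\ell$ satisfies
$$
\ell^2\leq \frac{8A}{\min\{\theta,4\}}\qquad\text{and}\qquad \ell\leq\frac{2P}{\theta}.
$$
The first inequality is optimal for every $\theta\in(0,4]$, and the second is optimal for every $\theta\in(0,2\pi]$.}

\medskip

The width can be much smaller than the length of every free boundary geodesic. It obeys an area bound which does not depend on $\theta$.

\subsection{Theorem}\label{thm-width}
{\em Let $M$ be as in Theorem \ref{thm-main}.
\begin{enumerate}
\item[(a)] $\omega(M)^2\leq\frac{10}{3}A$, and no constant smaller than $\pi$ can replace $\frac{10}{3}$.
\item[(b)] If $\int_M K\leq\pi$, then $\omega(M)^2\leq\frac{8}{\pi}A$. This constant is optimal.
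\item[(c)] $\omega(M)\leq \frac{2P}{\theta}\sin\big(\frac{1}{2}\min\{\theta,\pi\}\big)$. This is optimal for every $\theta$.
\end{enumerate}}

Two families of examples justify the optimality statements. Consider first the metric $dt^2+f(t)^2d\varphi^2$, $0\leq t\leq 1$, where $f$ is concave, $f(t)=t$ near zero, and $f'=\theta/2\pi$ on $[\varepsilon,1]$. This is a round cone with a smoothed tip. Its free boundary geodesics are the meridians, which have length $2$. As $\varepsilon\to 0$, one has $A\to\theta/2$ and $P\to\theta$. This proves the optimality in Theorem \ref{thm-main}.

A simple geodesic loop encloses curvature greater than $\pi$. Hence, if $\theta\geq\pi$, these surfaces have no loops, and $\omega=2$ by the theorem of \cite{DonMon}. Suppose that $\theta<\pi$. A loop based at the boundary either enters $\{t\leq\varepsilon\}$, or develops onto a chord of a circle of radius $1+o(1)$ subtending a multiple of $\theta$ smaller than $\pi$. Therefore $\omega\geq 2\sin(\theta/2)-o(1)$. This proves the optimality in (b) and (c).

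Next, take a cap slightly smaller than a hemisphere of the unit sphere, divide it by the rotation of angle $\pi$, and smooth the tip in the same way. Great circle arcs in the cap which miss the pole span less than $\pi$ in longitude. Thus every loop based at the boundary, like every free boundary geodesic, enters the smoothed region. It follows that $\omega\geq\pi-o(1)$ while $A\to\pi$, which is the second assertion of (a).

Two constants are not determined here. Part (a) locates the supremum of $\omega/\sqrt{A}$ between $1.772$ and $1.826$. The lower value $\sqrt{\pi}$ seems likely to be the correct one, but this is not proved. Also, for $\theta>4$ the bound $\ell^2\leq 2A$ is not claimed to be optimal. The formula $8/\theta$ must fail somewhere in that range, because the equilateral triangle has $\theta=2\pi$ and $\ell^2=\sqrt{3}A$.

The proofs are carried out on polyhedral disks. Following an idea of Poincar\'e \cite{Poi}, made rigorous on convex spheres by Croke \cite{Cro82} and by Hass and Morgan \cite{HasMor}, the geodesic is found as a shortest curve bisecting the curvature. Upper bounds for its length come from enlarging the surface to a flat cone. One of the two enlargements used is Alexandrov's merging of vertices \cite{Ale}. The area inequality is then obtained by deforming a disk which maximizes $\ell^2/A$. The classical passage to inner parallel sets \cite{BurZal} works unless a shortest curve ends obliquely at a corner. The key step, Proposition \ref{prop-once}, shows that such a curve meets any other shortest curve at most once. A thin strip around it can then be deleted with a controlled loss of length.

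\textbf{Organization of the paper.} In Section \ref{sec-poly}, polyhedral disks are compared with flat cones and explicit sweepouts are constructed. In Section \ref{sec-bisect}, shortest bisecting curves and their intersections are described. In Section \ref{sec-area}, the sharp area inequality is proved for polyhedral disks. In Section \ref{sec-loops}, sweepouts by loops are used to bound the width. In Section \ref{sec-proof}, Theorems \ref{thm-main} and \ref{thm-width} are deduced by approximation.

\section{Polyhedral disks and their sweepouts}\label{sec-poly}

\subsection{Definition}
A \textit{polyhedral disk} is a closed disk $M$ glued from finitely many Euclidean triangles, with total angle at most $2\pi$ at interior points and at most $\pi$ at boundary points. The \textit{curvature} $\nu(x)$ of a point is $2\pi$, respectively $\pi$, minus its total angle. Points of positive curvature are \textit{vertices}, and vertices on $\partial M$ are \textit{corners}. The sum $\theta$ of the curvatures of the corners is always assumed to be positive.

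\medskip

By the Gauss--Bonnet formula, $\nu(M)=2\pi$. The corners divide $\partial M$ into \textit{sides}. A \textit{segment} is a locally straight path with no vertex in its interior. Shortest paths are embedded segments.

The \textit{depth} of a point is its distance to $\partial M$, and $r$ denotes the largest depth. The depth is a concave function, see \cite[Section 3.3]{Pet}. For $0\leq s<r$, the points of depth at least $s$ form a polyhedral disk $M_s$. Its perimeter $P_s$ is continuous and piecewise linear in $s$, and
\begin{equation}\label{eq-parallel}
-\frac{d}{ds}P_s=\sum 2\tan(e/2),
\end{equation}
where $e$ runs over the curvatures of the corners of $M_s$. As $s$ increases, these change only when corners merge or interior vertices reach $\partial M_s$. Since the tangent is superadditive, $P_s$ is concave, and its slope is at most $-\theta$. Extend $P_s$ continuously to $s=r$. From $A=\int_0^rP_s\,ds$ one obtains
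\begin{equation}\label{eq-inradius}
A\geq \tfrac12 Pr\qquad\text{and}\qquad A\geq\tfrac12\theta r^2 .
\end{equation}

An \textit{arc} is an embedded polygonal path which meets $\partial M$ exactly at its two ends. An \textit{arc sweepout} is a continuous family $\{c_t\}$, $0<t<1$, of oriented arcs with a bounded number of edges, such that the region to the left of $c_t$ shrinks to a point as $t\to0$, and the region to the right shrinks to a point as $t\to1$.

\subsection{Definition}
Write $M\preceq N$ if there is a piecewise linear $1$-Lipschitz map $N\to M$ which is a uniform limit of piecewise linear homeomorphisms. Let $w(M)$ be the infimum of the numbers $\Lambda$ such that some polyhedral disk $N$ with $M\preceq N$ has an arc sweepout by curves of length at most $\Lambda$.

\medskip

The relation is transitive, so $M\preceq N$ implies $w(M)\leq w(N)$. The maps in this definition have degree one modulo $2$. They send polygonal curves with a bounded number of edges to curves of the same kind, so no concentration of mass is created. Hence
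\begin{equation}\label{eq-omega-w}
\omega(M)\leq w(M).
\end{equation}
A polyhedral disk without interior vertices is a convex plane polygon. Parallel segments show that, in this case, $w$ is at most the least distance between two parallel supporting lines.

Each of the next two operations produces a polyhedral disk $N$ with $M\preceq N$.

\smallskip
\textit{Merging.} Let two interior vertices $z_1,z_2$ be joined by an embedded segment $I$, and let $0<\delta_i\leq\nu(z_i)$. Take two copies of the triangle with base $I$ and base angles $\delta_1/2$, $\delta_2/2$, and glue them along their other two edges. Cut $M$ along $I$ and insert this piece. The curvature of $z_i$ drops by $\delta_i$, a vertex of curvature $\delta_1+\delta_2$ appears, and the boundary is unchanged. The map $N\to M$ sends each new point to the nearest point of the base.

\smallskip
\textit{Inserting a kite.} Let $I$ be an embedded segment of length $d$ from an interior vertex $z$ to a side, orthogonal to that side. Let $0<\delta\leq\nu(z)$ and $\delta<\pi$. Take two right triangles with a leg of length $d$ and adjacent angle $\delta/2$, and glue them along the hypotenuse. Cut $M$ along $I$ and insert this kite, with its angle $\delta$ at $z$. Curvature $\delta$ is transferred from $z$ to a new corner, and the area grows by $d^2\tan(\delta/2)$. The map $N\to M$ projects each triangle orthogonally onto the leg along which it is attached.

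\smallskip
Kites will be inserted in two ways. First, choose for each interior vertex a shortest path to $\partial M$. These segments are disjoint, and no shortest path to $\partial M$ crosses them. Along each of them one can insert a fan of arbitrarily thin kites, removing any prescribed part of the curvature of its vertex. This will be called \textit{flattening}. The resulting map $N\to M$ preserves depth, because shortest paths to the boundary lift to $N$.

Second, let $D\subset M$ be a \textit{face}: a disk with polygonal boundary and inner angles at most $\pi$, which meets $\partial M$ in an interval and has angles at most $\pi/2$ at the ends of that interval. A shortest path in $D$ to this interval is a segment orthogonal to $\partial M$. So all vertices inside $D$ can be removed by inserting kites in $D$. This will be called \textit{clearing} $D$. The rest of $M$ is not affected.

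Let $Q$ be a polyhedral disk with exactly one interior vertex $O$. It is a convex polygon around the apex of a flat cone, whose angle $\Theta$ equals $\theta(Q)$. Label each outer normal of $Q$, including those at the corners, by the argument $\varphi\in\mathbb{R}/\Theta\mathbb{Z}$ of the parallel ray from $O$. Let $h(\varphi)>0$ be the distance from $O$ to the corresponding supporting line, in a local development. By convexity, $|x|\cos(\arg x-\varphi)\leq h(\varphi)$ whenever $x\in Q$ and $|\arg x-\varphi|\leq\pi/2$. As in the plane, $h+h''$ is the measure whose atoms are the side lengths. Therefore
\begin{equation}\label{eq-cauchy}
P(Q)=\int_0^\Theta h(\varphi)\,d\varphi
\qquad\text{and}\qquad
\operatorname{dist}(O,\partial Q)=\min h\leq \frac{P(Q)}{\Theta}.
\end{equation}

\subsection{Lemma}\label{lem-cone}
{\em Let $Q$ be as above, and let $M\preceq Q$.
\begin{enumerate}
\item[(a)] If $\varphi$ and $\varphi'$ divide $\mathbb{R}/\Theta\mathbb{Z}$ into two intervals shorter than $\pi$, then $w(M)\leq h(\varphi)+h(\varphi')$.
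\item[(b)] If $\Theta\leq\pi$, then $\omega(M)\leq 2\operatorname{dist}(O,\partial Q)\sin(\Theta/2)$.
\end{enumerate}}

\begin{proof}
(a) The rays of arguments $\varphi$ and $\varphi'$ cut $Q$ into two convex plane polygons. Let $D$ be one of them, with origin at $O$, and let $n,n'$ be the unit vectors of the rays. Let $y$ maximize $\langle\cdot,n+n'\rangle$ on $D$. For $x\in[O,y)$, consider the arc formed by the two segments which go from $x$ to $\partial Q$ in the directions $n$ and $n'$. Its length is at most
$$
h(\varphi)-\langle x,n\rangle+h(\varphi')-\langle x,n'\rangle\leq h(\varphi)+h(\varphi').
$$
Both $n$ and $n'$ have positive product with $n+n'$. So the region cut off by this arc shrinks to $y$ as $x\to y$. The families constructed in the two polygons agree at $x=O$, and together they form an arc sweepout.

(b) Cut $Q$ along a shortest path from $O$ to $\partial Q$, of length $d$. The result is a convex plane polygon with angle $\Theta$ at $O$, and with right angles at the far ends of the two copies of the cut. Its sections orthogonal to the bisector at $O$ have length at most $2d\sin(\Theta/2)$. A section which meets the two copies of the cut does so at identified points. Hence the sections form a sweepout of $Q$ by relative cycles, which can be pushed forward to $M$.
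\end{proof}

\subsection{Corollary}\label{cor-perimeter}
{\em Every polyhedral disk satisfies $w(M)\leq 2P/\theta$. If $\theta\leq\pi$, then also $\omega(M)\leq (2P/\theta)\sin(\theta/2)$.}

\begin{proof}
For a plane polygon this is Cauchy's formula. Otherwise, merge all interior vertices into one. This changes neither $P$ nor $\theta$. By (\ref{eq-cauchy}), the mean value of $h(\varphi)+h(\varphi+\theta/2)$ is $2P/\theta$, and $\min h\leq P/\theta$. Now apply Lemma \ref{lem-cone}.
\end{proof}

\section{Shortest curves bisecting the curvature}\label{sec-bisect}

\subsection{Definition}
An arc \textit{bisects} $M$ if each of the two components of its complement has curvature at most $\pi$. Vertices on the arc are not counted. Let $\mathcal{B}$ be the set of uniform limits of bisecting arcs, up to reparametrization, and let $b(M)$ be the least length of a path in $\mathcal{B}$. Paths in $\mathcal{B}$ of length $b(M)$ are called \textit{minimal}.

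\medskip

Minimal paths exist by the Arzel\`a--Ascoli theorem. They are not constant, because every corner has curvature less than $\pi$.

In a continuous family of arcs, the conditions that the left, respectively right, component has curvature at most $\pi$ are closed, and one of them always holds. So if each holds somewhere, then some arc of the family bisects. Apply this to the images of an arc sweepout of $N$ under homeomorphisms approximating the map $N\to M$. In the limit, one obtains
\begin{equation}\label{eq-b-w}
b(M)\leq w(M).
\end{equation}

\subsection{Proposition}\label{prop-structure}
{\em Suppose that every vertex of $M$ has curvature less than $\pi$. Then each minimal path $\sigma$ is an arc or a side of $M$, and it is orthogonal to $\partial M$ at any end which is not a corner. Moreover, it is of one of the following types.
\begin{enumerate}
\item[(i)] \emph{Regular:} $\sigma$ is a segment containing no vertex.
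\item[(ii)] \emph{Pivoted:} $\sigma$ contains exactly one vertex, its \emph{pivot}, and is straight elsewhere. Both angles at the pivot are less than $\pi$ if it is interior, and less than $\pi/2$ if it is a corner.
\item[(iii)] \emph{Marginal:} $\sigma$ is an edge of a flat rectangle in which the nearby parallel segments are regular minimal paths.
\end{enumerate}}

\begin{proof}
Let $\sigma_n\to\sigma$ be bisecting arcs. Competitors will be obtained by changing $\sigma_n$ in a small ball $B$. For almost every radius, $\sigma$ meets the circle bounding $B$ finitely many times and crosses it each time. After small bigons between $\sigma_n$ and this circle are removed, $\sigma_n\cap B$ consists of disjoint strands which converge to those of $\sigma$. One may replace them by other disjoint strands with the same ends on the circle, letting ends on $\partial M$ slide. No vertex outside $B$ changes component under such a replacement.

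\textit{Step 1: local structure.} If $B$ contains no vertex, all strands can be replaced by segments. Hence $\sigma$ is straight away from the vertices. Since its length is finite, it consists of finitely many segments.

Now center $B$ at a point $x$ of $\sigma$ which is a vertex or an end. The strands of $\sigma$ through $x$ are pairs of radii, or single radii if they contain an end. After shrinking $B$ there are no others. Call a strand \textit{outermost} if, for $\sigma_n$, it cuts off a part of $B$ containing no other strand. For a pair of radii, this part is required to miss $\partial M$. An outermost strand can be shortened inside that part if the limiting angle of the part is less than $\pi$, for a pair of radii, or less than $\pi/2$, for a single radius.

Suppose that $x$ is an interior vertex met by at least two strands. There are two outermost strands with disjoint parts, and one of them has angle less than $\pi$. Shorten it, and make another strand pass through $x$. The new arcs still bisect, because $x$ is no longer counted. This contradicts minimality.

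Suppose that $x$ is a corner. If some strand is a pair of radii, then an outermost such strand can be shortened. If both ends of $\sigma$ are at $x$, then one of them makes an acute angle with its adjacent side. Shorten that strand and let the other end at $x$. Both cases are impossible.

Finally, suppose that $x$ is an end which is not a vertex. Strands passing through $x$ are straight, so none of them lies in an acute sector. If an end at $x$ were not orthogonal to $\partial M$, an outermost one could be shortened.

In summary, $\sigma$ visits each vertex at most once, it visits corners only at its ends, and its other ends are orthogonal to $\partial M$.

\textit{Step 2: embeddedness.} A limit of arcs has no transverse self-crossing. If $\sigma$ passes twice through a point, then the two passages run along the same line. Follow them in both directions until they reach a vertex or an end. By Step 1, the only possibility is that $\sigma$ goes from $\partial M$ to a vertex $z$ and returns along the same segment. In that case one component of $M\setminus\sigma_n$ contains all other vertices. Their curvature is $2\pi-\nu(z)>\pi$, a contradiction. So $\sigma$ is injective. If it meets $\partial M$ away from its ends, then it runs along a side and coincides with that side.

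\textit{Step 3: the angles.} Let $z_1,\dots,z_k$ be the vertices on $\sigma$. Write the left and right angles at $z_j$ as $\pi-\lambda_j$ and $\pi-\rho_j$ if $z_j$ is interior, and as $\frac{\pi}{2}-\lambda_j$ and $\frac{\pi}{2}-\rho_j$ if it is a corner. If $\sigma$ is a side, its outer angles are taken to be zero. Then $\lambda_j+\rho_j=\nu(z_j)>0$. By Gauss--Bonnet, the curvatures to the left and to the right of $\sigma$ are $\pi-\sum\lambda_j$ and $\pi-\sum\rho_j$. In particular, both sums are non-negative.

If $\lambda_i>0$, then $\sigma$ can be shortened by cutting across its left angle at $z_i$. This moves $z_i$ to the right. The new path cannot belong to $\mathcal{B}$, so $\sum\rho_j<\nu(z_i)$. In the same way, $\rho_m>0$ implies $\sum\lambda_j<\nu(z_m)$. These two inequalities cannot hold together with $i\neq m$, since their sum would read $\sum\nu(z_j)<\nu(z_i)+\nu(z_m)$.

If $k=0$, then $\sigma$ is regular. If $k=1$, then either $\sigma$ is pivoted or one of $\lambda_1,\rho_1$ vanishes. If $k\geq2$, assume by symmetry that $\lambda_1>0$. Then $\rho_j\leq0$, and hence $\lambda_j>0$, for all $j\neq1$. It follows that $\rho_1\leq0$ too, and so all $\rho_j$ vanish.

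When all $\rho_j$ vanish, there is a flat rectangle to the right of $\sigma$. The nearby parallel segments have length $b(M)$, and they bisect by Gauss--Bonnet. Thus $\sigma$ is marginal.
\end{proof}

In particular, a regular or pivoted minimal path always exists.

\subsection{Corollary}\label{cor-equal}
{\em If every vertex of $M$ has curvature less than $\pi$, then $b(M)=w(M)$.}

\begin{proof}
A regular or pivoted minimal path cuts $M$ into two faces. Clear both. If there is no interior pivot, the result is a plane polygon with two parallel supporting lines at distance $b(M)$. Otherwise the pivot is the only interior vertex left, and Lemma \ref{lem-cone}(a) applies to the directions of the two segments of the path. In both cases $w(M)\leq b(M)$. The reverse inequality is (\ref{eq-b-w}).
\end{proof}

Two minimal paths may cross more than once. The next result shows that this cannot happen if one of them is pivoted at a corner.

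\subsection{Proposition}\label{prop-once}
{\em Suppose that $\theta>\pi$. Let $\gamma$ be a minimal path which is pivoted at a corner. Then any other minimal path $\gamma'$ has at most one point in common with $\gamma$.}

\begin{proof}
The path $\gamma$ is a segment from a corner $v$ to an interior point $f$ of a side. It cannot overlap $\gamma'$, since the two paths would then coincide. Suppose that they have at least two common points.

If $\gamma'$ is marginal, then $\gamma$ enters the adjacent rectangle at each common point. At $v$, this is because $\gamma$ makes acute angles with both sides. So a nearby regular minimal path also meets $\gamma$ at least twice. One may therefore assume that $\gamma'$ is regular or pivoted. Each common point is then a transverse crossing at a flat interior point, or it is $v$.

\textit{Step 1: the common points occur in the same order on both paths.} Otherwise, there are three common points $x,y,x'$, consecutive along $\gamma'$, with $x$ and $x'$ in the same component of $\gamma\setminus\{y\}$. The two subarcs of $\gamma'$ at $y$ bound bigons with $\gamma$, one on each side of $\gamma$. The angles of these bigons at $y$ add up to $\pi$. By Gauss--Bonnet, the angle sum of each bigon is at most the curvature of the interior vertices of $M$ in its closure. Since $\gamma$ contains no interior vertex, this gives $2\pi-\theta>\pi$, a contradiction.

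Let $x_1,x_2$ be the first two common points along $\gamma$, starting from $v$. Name the ends $v',f'$ of $\gamma'$ so that $x_1,x_2$ are also the first two starting from $v'$. The case $v=x_1=v'$ is allowed. Let $B$ be the bigon between $x_1$ and $x_2$, and let $\psi_1,\psi_2$ be its angles. As above, $\psi_1+\psi_2<\pi$.

\textit{Step 2: two polygons in the same cone.} Consider the graphs
$$
\Gamma_1=\gamma\cup\gamma'[v',x_2]\qquad\text{and}\qquad \Gamma_2=\gamma'\cup\gamma[v,x_2].
$$
Each of them divides $M$ into $B$ and two or three faces. Merge all the curvature of $B$ into a single vertex $O$, in the same way for both graphs. Then clear the faces of $\Gamma_i$, and call the result $Q_i$.

If $\Gamma_i$ contains an interior pivot $z$ of $\gamma'$, with angles $\pi-\lambda$ and $\pi-\rho$, then the amounts $\lambda$ and $\rho$ are treated as belonging to the regions on its left and right. An amount belonging to $B$ takes part in the merging; if $B$ has no vertex inside, then $O=z$. An amount belonging to a face is removed by a kite along a shortest path in that face from $z$ to $\partial M$. If this path runs along $\gamma'$, the kite is placed between $\gamma'$ and the face.

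Thus $M\preceq Q_i$, and $O$ is the only interior vertex of $Q_i$. By Gauss--Bonnet in $B$, its cone angle is
$$
\Theta=2\pi-\psi_1-\psi_2>\pi .
$$
The lengths of the edges of $\Gamma_i$, and their angles with the boundary, are unchanged. Both $Q_i$ contain the modified bigon, so they can be regarded as polygons in the same cone. The two edges of the bigon extend to straight lines $g$ and $g'$ of this cone, each bounding a flat half-plane on the side away from the bigon. The parts of $\gamma$ and $\gamma'$ in $\Gamma_i$ lie on $g$ and $g'$.

Choose the argument so that the ends of $g$ towards $v$ and $f$ have directions $0$ and $\pi$. The line $g'$ enters the half-plane bounded by $g$ at $x_1$ and $x_2$, with angles $\psi_1$ and $\psi_2$. Hence its ends towards $v'$ and $f'$ have directions $\psi_1$ and $\pi-\psi_2$.

\textit{Step 3: exchanging the ends.} Let $d_v$ and $d_f$ be the signed distances of $v$ and $f$ from the point of $g$ nearest to $O$, each measured towards its own end of $g$. Define $d_{v'}$ and $d_{f'}$ on $g'$ in the same way. Then
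\begin{equation}\label{eq-sum}
d_v+d_f=b(M)=d_{v'}+d_{f'}.
\end{equation}
At each end of $\gamma$ or $\gamma'$, both angles with the boundary are at most $\pi/2$. So the direction of the path is an outer normal there. Let $h_i$ be the support function of $Q_i$. Then $h_1(\pi)=d_f$ and $h_1(\psi_1)=d_{v'}$. These two directions divide $\mathbb{R}/\Theta\mathbb{Z}$ into intervals of lengths $\pi-\psi_1$ and $\pi-\psi_2$. Lemma \ref{lem-cone}(a) gives
$$
b(M)\leq d_{v'}+d_f .
$$

Similarly, $h_2(\pi-\psi_2)=d_{f'}$ and $h_2(0)=d_v>0$. Both angles of $\gamma$ at $v$ are acute, so all directions $t$ near $0$ are outer normals of $Q_2$ at $v$. For these,
$$
h_2(t)=d_v\cos t+\operatorname{dist}(O,g)\sin t .
$$
This is less than $d_v$ for small $t<0$. Lemma \ref{lem-cone}(a), applied to $t$ and $\pi-\psi_2$, gives
$$
b(M)<d_v+d_{f'} .
$$
The sum of the last two bounds on $b(M)$ contradicts (\ref{eq-sum}).
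\end{proof}

\section{The area of a polyhedral disk}\label{sec-area}

The case $\theta\geq4$ is treated first, by deforming an extremal disk. The remaining cases are then reduced to it by flattening.

Every polyhedral disk is isometric to the closed unit disk $\overline{\mathbb{D}}\subset\mathbb{C}$ with a metric of Schwarz--Christoffel type,
\begin{equation}\label{eq-SC}
c\prod_{i=1}^k\big(|z-a_i|\,|1-\overline{a_i}z|\big)^{-m_i/2\pi}\,|dz|,
\end{equation}
where $\nu=\sum m_i\delta_{a_i}$. This follows by applying \cite{Tro} to the double. Conversely, suppose that $m_i>0$, that $\sum m_i=2\pi$, and that the unit circle has positive mass while each of its points has mass less than $\pi$. Then (\ref{eq-SC}) defines a polyhedral disk. The points $a_i$ need not be distinct.

Fix a polyhedral disk $M_0$ with $\theta\geq4$. Let $\mathcal{F}$ be the family of polyhedral disks (\ref{eq-SC}) with the same masses $m_i$ as $M_0$, in which the points corresponding to the corners of $M_0$ lie on the unit circle. All members of $\mathcal{F}$ have $\theta\geq4$. Their interior curvature is less than $\pi$, so the results of Section \ref{sec-bisect} apply to them.

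\subsection{Lemma}\label{lem-max}
{\em The ratio $b^2/A$ attains its maximum on $\mathcal{F}$.}

\begin{proof}
Let $\{M_n\}$ be a maximizing sequence. As in Hersch's balancing argument, a conformal automorphism of $\mathbb{D}$ arranges that $\sum m_ia_i=0$. Indeed, the vector field $a\mapsto\sum m_i(a_i-a)/(1-\overline{a}a_i)$ points inwards near the unit circle, since no boundary point carries half of the mass. Scale so that $c=1$, and pass to a subsequence along which all $a_i$ converge.

Suppose that a boundary point has mass at least $\pi$ in the limit. By the balancing condition, the limit measure consists of two antipodal atoms of mass $\pi$. For large $n$, the diameter orthogonal to the one joining them bisects $M_n$ and has bounded length. The limit metric is an infinite strip, so $A(M_n)\to\infty$ by Fatou's lemma. This is impossible for a maximizing sequence.

Hence the limit is a disk $M\in\mathcal{F}$, and $A(M)\leq\liminf A(M_n)$. It remains to show that $\limsup b(M_n)\leq b(M)$. Let $\gamma$ be a regular or pivoted minimal path of $M$. Away from the vertices the conformal factors converge locally uniformly. Masses whose limits are not on $\gamma$ eventually lie in the same component of $M\setminus\gamma$ as their limits. This settles the regular case.

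In the pivoted case, let $B$ be the Euclidean disk of small radius $\delta$ around the pivot. On $B$, the conformal factors are bounded by $C\prod|z-z_j|^{-s_j}$, where the points $z_j$ depend on $n$ and $s=\sum s_j<1$ does not. This is at most $C\sum|z-z_j|^{-s}$. So Euclidean segments in $B$ have length $O(\delta^{1-s})$, uniformly for large $n$.

If the pivot is interior, replace $\gamma\cap B$ by two Euclidean segments meeting at a moving point. If it is a corner, use one segment ending at a moving point of the unit circle. This gives a continuous family of arcs which passes across all the masses converging to the pivot. The left curvature is at most $\pi$ at one end of the family, and the right curvature is at most $\pi$ at the other. Hence one of these arcs bisects $M_n$. Its length is at most $b(M)+O(\delta^{1-s})+o(1)$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Proposition}\label{prop-two}
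{\em Every polyhedral disk with $\theta\geq4$ satisfies $b^2\leq2A$.}

\begin{proof}
Let $M$ be the maximizer given by Lemma \ref{lem-max}, and write $b=b(M)$ and $R=b^2/A$. It suffices to prove that $R\leq2$.

\textit{Case 1: no minimal path of $M$ is pivoted at a corner.} For small $t>0$, the parallel set $M_t$ belongs to $\mathcal{F}$ and has area $A-Pt+O(t^2)$. By maximality, $b(M_t)\leq b$. Let $\gamma_t$ be a regular or pivoted minimal path of $M_t$. It will be shown that, along some sequence $t\to0$,
\begin{equation}\label{eq-case1}
b\leq b(M_t)+2t+o(t).
\end{equation}
If $\gamma_t$ does not end at a corner, prolong it by $t$ at both ends. This gives a bisecting arc of $M$, and (\ref{eq-case1}) holds.

Otherwise, one may assume that $\gamma_t$ is pivoted at the corner $v_t$ of $M_t$ which corresponds to a fixed corner $v$ of $M$. Prolong the other end by $t$, and join $v_t$ to $v$. These arcs bisect $M$ and have length at most $b+O(t)$. A subsequence converges to a minimal path which ends at $v$. This path is not pivoted, so it is marginal. Therefore it arrives at $v$ in the direction of the outer normal $n$ of one of the sides at $v$.

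It follows that the direction of $\gamma_t$ at $v_t$ tends to $n$. Moreover, $\langle v-v_t,n\rangle=t$ and $|v-v_t|=O(t)$. So replacing the last portion of $\gamma_t$, of length $\sqrt{t}$, by a segment to $v$ increases the length by $t+o(t)$. This proves (\ref{eq-case1}).

By maximality, $(b-2t-o(t))^2\leq R\,(A-Pt+O(t^2))$, and hence $RP\leq4b$. Corollary \ref{cor-perimeter} gives $P\geq\theta b/2\geq2b$. Thus $R\leq2$.

\textit{Case 2: some minimal path $\gamma$ is pivoted at a corner $v$.} Let $\alpha,\beta\in(0,\pi/2)$ be its angles with the two sides at $v$. Clearing the two faces of $\gamma$ gives a plane polygon. This polygon is contained in the triangle with altitude $\gamma$ and with angles $\alpha$ and $\beta$ at $v$ on either side of it. By (\ref{eq-b-w}), the other two altitudes of the triangle are at least $b$. This means that
\begin{equation}\label{eq-angles}
\sin(\alpha+\beta)\geq\max\{\cos\alpha,\cos\beta\}.
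\end{equation}

The path $\gamma$ has a flat convex neighborhood. For small $s>0$, delete the strips of widths $s\tan\alpha$ and $s\tan\beta$ adjacent to $\gamma$, on the sides of $\alpha$ and $\beta$ respectively. Both new edges have length $b-s$. Glue them to each other along a \textit{seam}. The total width deleted is
$$
t=s(\tan\alpha+\tan\beta)=\frac{s\sin(\alpha+\beta)}{\cos\alpha\cos\beta}.
$$
The new disk $N_t$ has the same angles as $M$, so $N_t\in\mathcal{F}$. Its area is $A-bt+O(t^2)$, and $b(N_t)\leq b$ by maximality.

Let $\gamma_t$ be a regular or pivoted minimal path of $N_t$. It determines a path in the class $\mathcal{B}$ of $M$, as follows. Wherever $\gamma_t$ crosses the seam, insert a segment of length $t$ across the deleted strips. If $\gamma_t$ ends at the corner on the seam, prolong it along $\partial M$ to $v$. This adds $s/\cos\alpha$ or $s/\cos\beta$, which is at most $t$ by (\ref{eq-angles}). If $\gamma_t$ is the seam itself, regard it as one of the two new edges and prolong it in the same way.

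Between two crossings of the seam, $\gamma_t$ must leave a flat convex neighborhood of fixed width. So the number of crossings is bounded. Hence a subsequence of the paths just constructed converges to a minimal path $\gamma'$ of $M$. By Proposition \ref{prop-once}, either $\gamma'=\gamma$, or $\gamma'$ meets $\gamma$ at most once. In both cases, for small $t$ in the subsequence, all points of $\gamma_t$ on the seam belong to a single segment of $\gamma_t$ lying in a flat convex set. Therefore $\gamma_t$ is the seam, or meets it at most once. It follows that
$$
b\leq b(N_t)+t .
$$
By maximality, $(b-t)^2\leq R\,(A-bt+O(t^2))$. Thus $R\leq2$.
\end{proof}

\subsection{Corollary}\label{cor-area}
{\em Every polyhedral disk satisfies $w(M)^2\min\{\theta,4\}\leq8A$.}

\begin{proof}
For $\theta\geq4$, combine Proposition \ref{prop-two} with Corollary \ref{cor-equal}. Suppose that $\theta<4$, and write $w=w(M)$. If $r\geq w/2$, the result follows from (\ref{eq-inradius}).

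If $r<w/2$, flatten a total amount $4-\theta$ of interior curvature. This gives a disk $N$ with $M\preceq N$ and $\theta(N)=4$. A kite of angle $\delta$ has area at most $r^2\tan(\delta/2)$, which is at most $w^2\delta/8$ if $\delta$ is small enough. Therefore
$$
w^2\leq w(N)^2\leq 2A(N)\leq 2A+\tfrac14(4-\theta)w^2 .
$$
This is the inequality $\theta w^2\leq8A$.
\end{proof}

\section{Sweepouts by loops and the first width}\label{sec-loops}

When $\theta$ is small, the sweepouts by loops of Lemma \ref{lem-cone}(b) are shorter than arc sweepouts. They will give lower bounds for the perimeters $P_s$. A lower bound for $r$ is also needed, and is proved first.

\subsection{Lemma}\label{lem-inradius}
{\em Every polyhedral disk satisfies
$$
w(M)\leq3r\qquad\text{and}\qquad w(M)\leq2r+\frac{P}{6\sqrt3}.
$$}

\begin{proof}
Flatten all the interior curvature, using kites of angle at most $\delta$. The result is a convex plane polygon $Q$ with inradius $r$, whose width in every direction is at least $w=w(M)$. Blaschke's inequality for plane convex sets \cite{BonFen} gives $w\leq3r$.

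If an incircle of $Q$ touches two parallel sides, then $w\leq2r$. Otherwise it touches three sides whose normals divide the unit circle into intervals $J_1,J_2,J_3$ of lengths $\alpha_i<\pi$. Let $h_s$ be the support function of the parallel set $Q_s$ with respect to the incenter, and put
$$
g_i(s)=\max_{J_i}h_s-(r-s).
$$
Each $J_i$ contains the opposite of one of the three normals, so $g_i(0)\geq w-2r$. Also, $g_i(s)\to0$ as $s\to r$.

The normals at any corner of $Q_s$ lie in a single $J_i$. A corner of curvature $e$ moves with speed $\sec(e/2)$, and $\sec(e/2)-1=\tan(e/4)\tan(e/2)$. Let $e_i(s)\leq\alpha_i$ be the largest curvature of a corner with normals in $J_i$. Then, for almost every $s$,
$$
-g_i'(s)\leq\tan(\alpha_i/4)\tan(e_i(s)/2).
$$
Except for finitely many $s$, the corners of $Q_s$ are those of $M_s$ together with corners of curvature at most $\delta$ coming from the kites. By (\ref{eq-parallel}),
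$$
-\sum_{i=1}^3 2\cot(\alpha_i/4)\,g_i'(s)\leq-\frac{d}{ds}P_s+6\tan(\delta/2).
$$
By convexity, $\sum\cot(\alpha_i/4)\geq3\cot(\pi/6)=3\sqrt3$. If $w\geq2r$, integration gives $6\sqrt3\,(w-2r)\leq P+6r\tan(\delta/2)$. Now let $\delta\to0$.
\end{proof}

Assume that $\theta<\pi$. Let $u\in(0,r]$ be the largest number such that the vertices of depth at least $u$ have total curvature at least $\pi$.

\subsection{Lemma}\label{lem-profile}
{\em Suppose that $\theta<\pi$ and $\omega(M)=2$. Then $P\geq2$ and $P_u\geq\pi(1-u)$. For $0<x<\pi/2$, put
$$
s(x)=\frac{\sin x-x\cos x}{\sin^2x}\qquad\text{and}\qquad p(x)=\frac{2x^2\cos x}{\sin^2x}.
$$
Then $P_{s(x)}\geq p(x)$ whenever $s(x)\leq u$.}

\begin{proof}
The bound $P\geq2$ follows from Corollary \ref{cor-perimeter}. Let $0<s<u$ be different from the depths of all vertices, and write $\theta(M_s)=2y$. Then $0<y\leq\pi/2$. Flatten all interior vertices outside $M_s$, and merge those inside $M_s$ into one vertex $O$, of cone angle $2y$. By (\ref{eq-cauchy}), the distance from $O$ to $\partial M_s$ is at most $P_s/2y$. So the depth of $O$ is at most $s+P_s/2y$. Lemma \ref{lem-cone}(b) gives
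\begin{equation}\label{eq-loop}
2\leq P_s\,\frac{\sin y}{y}+2s\sin y .
\end{equation}
By continuity, for every $s\in[0,u]$ this holds with some $y\in[0,\pi/2]$.

The function $y\mapsto p(x)\frac{\sin y}{y}+2s(x)\sin y$ is concave on $[0,\pi/2]$. At $y=x$ its value is $2$ and its derivative vanishes. So it never exceeds $2$, and (\ref{eq-loop}) forces $P_{s(x)}\geq p(x)$.

Finally, flatten the interior vertices of depth less than $u$, and enough of the curvature at depth $u$ that exactly $\pi$ remains in the interior. For $s$ slightly smaller than $u$, this changes $P_s$ by $O(u-s)$. The argument leading to (\ref{eq-loop}) now applies with $y=\pi/2$. Letting $s\to u$ gives $2\leq2P_u/\pi+2u$.
\end{proof}

\subsection{Proposition}\label{prop-width}
{\em Every polyhedral disk satisfies $\omega(M)^2\leq\frac{10}{3}A$.}

\begin{proof}
By (\ref{eq-omega-w}) and Corollary \ref{cor-area}, one may assume that $\theta<\pi$. Scale so that $\omega(M)=2$. The claim is then $A\geq1.2$. Write $P=2+q$, with $q\geq0$. Lemma \ref{lem-inradius} gives $r\geq2/3$ and $P\geq12\sqrt3\,(1-r)$. The second inequality implies
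\begin{equation}\label{eq-r}
0.853\,r\geq0.770-0.042\,q .
\end{equation}
If $r\leq0.8$, then $A\geq Pr/2\geq6\sqrt3\,r(1-r)>1.6$. Assume from now on that $r>0.8$.

The following values are truncated to four decimal places:
$$
\begin{array}{c|ccc}
x&\pi/6&\pi/4&\pi/3\\ \hline
s(x)&0.1862&0.3034&0.4565\\
p(x)&1.8994&1.7447&1.4621
\end{array}
$$
Let $s_*=s(\pi/3)$ and $p_*=p(\pi/3)$. For $0\leq a\leq u$, the concavity of $P_s$ on $[a,u]$ and on $[u,r]$ gives
\begin{equation}\label{eq-tail}
\int_a^rP_s\,ds\geq\tfrac12(u-a)P_a+\tfrac12(r-a)P_u .
\end{equation}

Suppose first that $u\leq s_*$. Taking $a=0$ and using Lemma \ref{lem-profile}, one finds $A\geq\frac12uP+\frac{\pi}{2}(1-u)r$. The right-hand side is affine in $u$. At $u=0$ it exceeds $0.4\pi>1.2$. At $u=s_*$, by (\ref{eq-r}), it is at least
$$
0.228\,P+0.853\,r\geq1.226 .
$$

Suppose now that $u>s_*$. Lemma \ref{lem-profile} applies at the three points of the table. By concavity, the trapezoid rule gives a lower bound, namely
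$$
\int_0^{s_*}P_s\,ds\geq0.822+0.093\,q .
$$
Use (\ref{eq-tail}) with $a=s_*$, together with $P_u\geq\pi\max\{1-u,0\}$. This yields
$$
\int_{s_*}^rP_s\,ds\geq\frac{1-s_*}{2}\min\{p_*,\,\pi(r-s_*)\}\geq\min\{0.397,\ 0.853\,r-0.390\}.
$$
By (\ref{eq-r}), the last minimum is at least $0.380-0.042\,q$. Adding the two integrals gives $A\geq1.202$.
\end{proof}

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-width}}\label{sec-proof}

Let $M$ be a smooth surface as in Theorem \ref{thm-main}. By Gauss--Bonnet, it is a disk. Take triangulations of $M$ with geodesic interior edges, mesh tending to zero, and angles bounded away from zero. Replace each triangle by the Euclidean triangle with the same distances between its vertices, and call the result $M_n$.

Since $K\geq0$ and $\partial M$ is convex, triangle comparison shows that no angle increases. So $M_n$ is a polyhedral disk. There are homeomorphisms $M_n\to M$ whose bi-Lipschitz constants tend to $1$. In particular, the areas, perimeters and widths converge to those of $M$. The total loss of angle in a geodesic triangle equals the integral of $K$ over it. Hence $\theta(M_n)\to\theta$, and all vertices of $M_n$ have curvature less than $\pi$ for large $n$.

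The passage to the limit uses the following properties of quasigeodesics in Alexandrov spaces, see \cite[Section 5.1]{Pet}, and \cite{AleBur} for surfaces.
\begin{itemize}
\item Quasigeodesics have unit speed, and their forward and backward tangent vectors are polar. Where the tangent cone is a plane, this means that these vectors are opposite.
\item A limit of quasigeodesics in a non-collapsing convergent sequence of non-negatively curved spaces without boundary is a quasigeodesic.
\item In a smooth region, quasigeodesics are geodesics. On a convex polyhedron, a polygonal curve is a quasigeodesic if both of its angles are at most $\pi$ at every point.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\gamma_n$ be a regular or pivoted minimal path of $M_n$. Pass to a subsequence such that $b(M_n)\to\ell$. By (\ref{eq-b-w}) and Corollaries \ref{cor-perimeter} and \ref{cor-area}, the number $\ell$ satisfies both inequalities of the theorem.

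By Proposition \ref{prop-structure}, the double of $\gamma_n$ is a periodic quasigeodesic in the double of $M_n$. A subsequence converges to a quasigeodesic $\gamma$ in the double of $M$. It has unit speed, so $\ell>0$. Its restriction to $[0,\ell]$ lies in $M$, and its restrictions to $[-\ell,0]$ and $[\ell,2\ell]$ are the reversed mirror image of this path. All tangent cones of the double of $M$ are planes, so $\gamma$ has opposite tangent vectors everywhere. By the mirror symmetry, it is orthogonal to $\partial M$ at the times $0$ and $\ell$.

In the interior of $M$, the curve $\gamma$ is a geodesic. By strict convexity, it is transverse to $\partial M$ at its first return, and there it passes into the other half of the double. So the first return occurs at time $\ell$, and $\gamma|_{[0,\ell]}$ is a free boundary geodesic. Its two ends are distinct, and any self-intersection would be a transverse crossing. Such a crossing cannot occur in a uniform limit of arcs. Hence the geodesic is simple. Optimality was shown in the introduction.
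\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-width}]
Apply the polyhedral estimates to $M_n$ and let $n\to\infty$. Part (a) follows from Proposition \ref{prop-width}. If $\int_MK\leq\pi$, then $\theta\geq\pi$, and part (b) follows from (\ref{eq-omega-w}) and Corollary \ref{cor-area}. Part (c) follows from (\ref{eq-omega-w}) and Corollary \ref{cor-perimeter}. The examples in the introduction give the remaining assertions.
\end{proof}

\end{document}
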